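\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
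\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\td}{td}

\begin{document}
\title{Isotypic components of the modified diagonal cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Qiu and Zhang on the vanishing of isotypic components of the modified diagonal cycle, for every simple complex abelian variety. More generally, over any field that is not algebraic over a finite field, such a component can take any value allowed by symmetry. We also show that, for a very general abelian variety of dimension at least three, the vanishing always fails if only two of the three factors are projected to the isotypic part.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a smooth projective curve over a field $F$, and let $\Delta\subset X^3$ be the small diagonal. Gross and Schoen \cite{GS} modified $\Delta$ to get a homologically trivial class in the rational Chow group $\Ch^2(X^3)$, and proved that this class is zero for hyperelliptic curves. Non-hyperelliptic curves with the same property have been found in low genus, see for example \cite{QZ1,QZ2,LS}.

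Qiu and Zhang \cite{QZ2} proposed to study the part of this cycle that belongs to a single simple isogeny factor $A$ of the Jacobian $J_X$. They conjectured that over $\BC$, for every $A$, this part vanishes on suitable curves in which $A$ has arbitrarily large multiplicity. They proved it for a class of modular abelian varieties, by means of Shimura curves and trilinear forms.

In this paper we prove their conjecture (Theorem \ref{thm:van}). We then determine all the cycles that occur as such components (Theorem \ref{thm:real}), and we show that the conjecture becomes false if one projects only two of the three factors (Theorem \ref{thm:non}).

\subsection{}
We first recall the definitions from \cite[\S1]{QZ2}. A class $e\in\Ch^1(X)$ of degree one gives a projector
$$\delta_e=[\Gamma_{\mathrm{id}_X}]-e\times[X]-[X]\times e$$
and a motive $h^1(X)=(X,\delta_e)$, whose endomorphism algebra is $\End(J_X)_\BQ$. Unless we say otherwise, $X$ has genus at least two and
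\begin{equation}\label{eq:e}
e=K_X/\deg K_X .
\end{equation}
No other choice allows the Gross--Schoen cycle to vanish \cite{QZ1}.

For an abelian variety $B$, let $\delta_B\in\End(h^1(X))$ be the projector onto the sum of those isotypic factors of $J_X$ whose simple constituent is an isogeny factor of $B$. Put $h^B(X)=(X,\delta_B)$. For submotives $M_i=(X,p_i)$ and $M$ of $X$, put
$$[\Delta]_{M_1\otimes M_2\otimes M_3}=(p_1\otimes p_2\otimes p_3)_*[\Delta],\qquad [\Delta]_M=[\Delta]_{M\otimes M\otimes M}.$$
The Gross--Schoen cycle is zero exactly when $[\Delta]_{h^1(X)}$ is zero \cite{QZ1}. For simple $A$, the genus of $h^A(X)$ in the sense of \cite{QZ2} is proportional to the multiplicity of $A$ in $J_X$. So the conjecture can be stated as follows.

\begin{conj}[{\cite[Conjecture 1.3.1]{QZ2}}]\label{conj}
For every simple abelian variety $A/\BC$ there is a curve $X/\BC$ with $h^A(X)\ne0$ and $[\Delta]_{h^A(X)}=0$. One can take $X$ non-hyperelliptic, with $A$ of arbitrarily large multiplicity in $J_X$.
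\end{conj}

It is proved in \cite[Theorem 1.3.2]{QZ2} for elliptic curves over $\BQ$ whose $j$-invariant is not an integer. More generally, it is proved in \cite[\S3.5]{QZ2} for the factors of modular abelian varieties over totally real fields that have a discrete series component at a finite place. Our first result has no hypothesis on $A$. It also prescribes the multiplicity and keeps the ground field.

\begin{thm}\label{thm:van}
Let $F$ be a field that is not algebraic over a finite field, let $A/F$ be a simple abelian variety, and let $d\ge1$. There is a non-hyperelliptic curve $X/F$ such that $A$ has multiplicity exactly $d$ in $J_X$ and
$$[\Delta]_{h^A(X)}=0.$$
In particular, Conjecture \ref{conj} is true.
\end{thm}

Over the excluded fields the vanishing is automatic: $[\Delta]_{h^1(X)}=0$ for every curve, by a theorem of Soul\'e \cite[Theorem 3]{Sou} (see \cite{QZ1}).

\subsection{}
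One may ask which cycles other than zero can occur. Let $h_1(B)$ be the Deninger--Murre summand of the motive of $B$ on which multiplication by $k$ acts as $k$ (see \S\ref{ss:DM}). An isomorphism $h^B(X)\simeq h_1(B)$ carries $[\Delta]_{h^B(X)}$ to an element of $\Ch_1(h_1(B)^{\otimes3})$, and this element is invariant under the permutations of the factors of $B^3$. It turns out that there is no further restriction.

\begin{thm}\label{thm:real}
Let $F$ be a field that is not algebraic over a finite field, and let $B/F$ be a nonzero abelian variety. Let
$$w\in\Ch_1\bigl(h_1(B)^{\otimes3}\bigr)^{S_3},$$
and let $\gamma$ be a positive integer. There is a curve $X/F$ with the following properties.
\begin{enumerate}
\item $J_X$ is isogenous to $B\times P$, where $\End(P_{\ol F})=\BZ$ and $\dim P>\dim B$.
\item $X_{\ol F}$ has trivial automorphism group and gonality greater than $\gamma$.
\item There is an isomorphism $u:h^B(X)\to h_1(B)$ such that $u^{\otimes3}_*[\Delta]_{h^B(X)}=w$.
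\end{enumerate}
\end{thm}

Theorem \ref{thm:van} is the case $B=A^d$, $w=0$, $\gamma=2$. The group in Theorem \ref{thm:real} is the Beauville component $\Ch^{\dim B-1}_{(1)}(B)$, which over $\BC$ is nonzero as soon as $\dim B\ge2$ (Remark \ref{rmk:beauville}).

\begin{cor}\label{cor:BB}
Let $F$ be as above, and let $A_1,A_2,A_3$ be simple abelian varieties over $F$. The following are equivalent.
\begin{enumerate}
\item $\Ch_1\bigl(h_1(A_1)\otimes h_1(A_2)\otimes h_1(A_3)\bigr)=0$.
\item $[\Delta]_{h^{A_1}(X)\otimes h^{A_2}(X)\otimes h^{A_3}(X)}=0$ for every curve $X/F$.
\end{enumerate}
\end{cor}

Over a number field, \cite[Conjecture 1.4.1]{QZ2} predicts (2) when the triple product $L$-function is nonzero at its center, and the Beilinson--Bloch conjecture predicts (1) in the same situation. By the corollary the two predictions are equivalent. We prove neither of them.

\subsection{}
It is natural to try to strengthen Conjecture \ref{conj} by leaving one factor unprojected. This is possible if $\dim A\le2$ and one does not ask for large multiplicity, since $A$ is then an isogeny factor of the Jacobian of a curve of genus two. In general it is impossible. For a complex abelian variety $A$, let $\td(A)$ be the least transcendence degree over $\BQ$ of a field of definition of $A$.

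\begin{thm}\label{thm:non}
Let $A/\BC$ be a simple abelian variety of dimension $g$ with $\td(A)\ge2g$. For every curve $X/\BC$ with $h^A(X)\neq0$, and every $e$ of degree one,
$$[\Delta]_{h^1(X)\otimes h^A(X)\otimes h^A(X)}\ne0.$$
If the Hodge group of $A$ is $\Sp_{2g}$, then this class is nonzero even modulo algebraic equivalence.
\end{thm}

Both assertions apply to a very general polarized abelian variety of dimension $g\ge3$. Thus for such $A$ the whole Gross--Schoen cycle of a curve as in Theorem \ref{thm:van} is never algebraically trivial. The bound $2g$ is optimal: the Jacobian of the generic hyperelliptic curve $X$ of genus $g$ has Hodge group $\Sp_{2g}$ and $\td(J_X)=2g-1$, while $[\Delta]_{h^1(X)}=0$.

Under the same bound on the number of moduli, Naranjo and Pirola \cite[Theorem 1.4]{NP} proved that $X$ is not hyperelliptic. The case $A=J_X$ was studied by Collino--Pirola \cite{CP} and Pirola--Zucconi \cite{PZ}. For very general $A$, the first assertion is closely related to the countability of rational equivalence orbits of degree two, see \cite{Voi}.

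\subsection{}
The reason for Theorem \ref{thm:van} is a parity argument. Let $L$ be a symmetric very ample divisor on $B$, with $g=\dim B\geq2$, and let $X\subset B$ be a complete intersection of divisors linearly equivalent to multiples of $L$. The classes of $X$ and of $K_X$ in the Chow ring of $B$ are multiples of $L^{g-1}$ and $L^g$. So they are fixed by $[-1]$, although $X$ need not be. If $J_X/B$ has no factor in common with $B$, then $[\Delta]_{h^B(X)}$ is an odd function of the class of $X$, and hence vanishes. To obtain an arbitrary $w$, we replace complete intersections by very ample divisors on a surface built from $w$. The difficulty there is to keep control of the canonical class.

The existence of complete intersections for which $J_X/B$ is absolutely simple is due to Qiu \cite{Qiu}, who does not consider cycles. Lemma \ref{lem:pencil} is his argument. The relation between the modified diagonal and the class of a curve in its Jacobian goes back to \cite{CvG,Zha}, and Proposition \ref{prop:compare} is a refinement of the vanishing criterion of \cite[\S2.5]{QZ2}. The proof of Theorem \ref{thm:non} follows the method of adjoint forms of \cite{CP,NP}. To handle algebraic equivalence when $A$ has multiplicity greater than one, we add a form of Green's $K_{p,1}$ theorem \cite{Gre}.

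\subsection*{Notations and conventions}
Curves and surfaces are smooth, projective and geometrically connected, unless stated otherwise. Chow groups have coefficients in $\BQ$; in particular they inject under extension of the ground field. Correspondences act by pushforward, and we write $f$ for the graph of a morphism $f$. A morphism of motives $(V,p)\to(V',p')$ is an element of $p'\circ\Ch_{\dim V}(V\times V')\circ p$, and $\Ch_i(V,p)=p_*\Ch_i(V)$.

For an abelian variety $B$, we write $[k]$ for multiplication by $k$, and $\sigma:\Ch_0(B)\to B(F)_\BQ$ for the sum map. The sign $\sim$ denotes isogeny. In \S\ref{s:construct}, $H^1$ denotes geometric $\ell$-adic cohomology, for a prime $\ell$ invertible in $F$.

\section{Diagonal cycles and 1-cycles on abelian varieties}

In this section we express $[\Delta]_{h^B(X)}$ in terms of the class of the image of $X$ in $B$. The field $F$ is arbitrary.

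\subsection{Deninger--Murre projectors}\label{ss:DM}
Let $B$ be an abelian variety of dimension $g$. By \cite[Theorem 3.1]{DM}, there are orthogonal projectors $\pi_0,\dots,\pi_{2g}\in\Ch_g(B\times B)$ such that
\begin{equation}\label{eq:DM}
[k]=\sum_{n=0}^{2g}k^n\pi_n\qquad\text{for all }k\in\BZ.
\end{equation}
Put $h_1(B)=(B,\pi_1)$. Our numbering is homological, so $\pi_1$ is the projector called $\mathfrak{pr}$ in \cite{QZ2}. We use two standard properties.

\begin{itemize}
\item[(P1)] For a smooth projective variety $V$, the map $f\mapsto\pi_1\circ f$ is additive on the group of morphisms $V\to B$ \cite[\S2.4 and Appendix A]{QZ2}.
\item[(P2)] Put $\Alb(h^1(X))=J_X$ and $\Alb(h_1(B))=B$. If each of $M,M'$ is a motive of one of these two kinds, then the action of correspondences on Albanese varieties gives an isomorphism
$$\Hom(M,M')\simeq\Hom(\Alb M,\Alb M')_\BQ,$$
compatible with identities and composition \cite[\S\S3--5]{Sch}.
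\end{itemize}
Applying (P1) to a point over $\ol F$, we see that for $\zeta\in\Ch_0(B)$,
\begin{equation}\label{eq:sum}
\sigma(\zeta)=0\quad\Longrightarrow\quad\pi_{1,*}\zeta=0.
\end{equation}

Let $\Delta_B:B\to B^3$ be the diagonal embedding, and define
$$\theta:\Ch_1(B)\to\Ch_1\bigl(h_1(B)^{\otimes3}\bigr)^{S_3},\qquad \theta(z)=(\pi_1^{\otimes3})_*\Delta_{B,*}z.$$
The second part of the next lemma is a case of the description of the motive of $B$ in \cite{Kun}. We give a direct proof.

\begin{lem}\label{lem:theta}
(1) We have $\theta([k]_*z)=k^3\theta(z)$. In particular, $\theta(z)=0$ if $[-1]_*z=z$.

(2) The map $\theta$ is surjective.
\end{lem}
\begin{proof}
Part (1) follows from $\pi_1\circ[k]=k\pi_1$.

For (2), let $p_1,p_2,p_3:B^3\to B$ be the projections and put $\Sigma=p_1+p_2+p_3$. A morphism $(f_1,f_2,f_3):V\to B^3$ is the diagonal of $V$ followed by $f_1\times f_2\times f_3$. So by (P1), the correspondence $\pi_1^{\otimes3}\circ(f_1,f_2,f_3)$ is additive in each $f_i$. Hence for $w$ in the target of $\theta$,
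$$\theta(\Sigma_*w)=\sum_{a,b,c=1}^3(\pi_1^{\otimes3})_*(p_a,p_b,p_c)_*w.$$
If an index $i$ is missing from $\{a,b,c\}$, then $(p_a,p_b,p_c)$ is unchanged by precomposition with $[0]$ on the $i$-th factor. Since $[0]\circ\pi_1=0$, the corresponding term is zero. The other six terms come from the permutations, and each is equal to $w$. Thus $\theta(\Sigma_*w)=6w$.
\end{proof}

\begin{rmk}\label{rmk:beauville}
Compare the coefficients of $k_1k_2k_3$ in
$$\Sigma\circ([k_1]\times[k_2]\times[k_3])\circ\Delta_B=[k_1+k_2+k_3],$$
using \eqref{eq:DM}. This gives $\Sigma_*\theta(z)=6\pi_{3,*}z$. Together with the lemma, it shows that $\theta$ identifies its target with $\pi_{3,*}\Ch_1(B)=\Ch^{g-1}_{(1)}(B)$. This group is zero if $g=1$. If $g\geq2$, it contains $\alpha\cdot L^{g-2}$ for $\alpha\in\Pic^0(B)$ and $L$ symmetric and ample. Such a class is nonzero if $\alpha$ is not torsion, because $\alpha\mapsto\sigma(\alpha\cdot L^{g-1})$ is induced by an isogeny.
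\end{rmk}

\subsection{A curve mapping to an abelian variety}
Here $e\in\Ch^1(X)$ may be any class of degree one.

\begin{prop}\label{prop:compare}
Let $f:X\to B$ be a morphism such that $\sigma(f_*e)=0$ and the induced map $J_X\to B$ is surjective. Assume that $J_X\sim B\times P$ with $\Hom(P,B)=0$. Then $u=\pi_1\circ f$ is an isomorphism $h^B(X)\to h_1(B)$, and
$$u^{\otimes3}_*[\Delta]_{h^B(X)}=\theta(f_*[X]).$$
\end{prop}
\begin{proof}
By (P2), $h_1(B)$ is isomorphic to a direct summand of $h^1(X)$. Since $\delta_{e,*}[X]=0$, we get $\Ch_1(h_1(B))=0$. With \eqref{eq:sum}, this gives
$$u\circ(e\times[X])=e\times\pi_{1,*}f_*[X]=0,\qquad u\circ([X]\times e)=[X]\times\pi_{1,*}f_*e=0.$$
So $u=u\circ\delta_e$ is a morphism $h^1(X)\to h_1(B)$. Under (P2) it corresponds to $J_X\to B$. That map is an isogeny on the factor of $J_X$ cut out by $\delta_B$, and is zero on the complementary factor $P$. Hence $u=u\circ\delta_B$, and $u:h^B(X)\to h_1(B)$ is an isomorphism. Finally,
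$$u^{\otimes3}_*[\Delta]_{h^B(X)}=u^{\otimes3}_*[\Delta]=(\pi_1^{\otimes3})_*(f\times f\times f)_*[\Delta]=\theta(f_*[X]).\qedhere$$
\end{proof}

\section{Curves with a prescribed diagonal cycle}\label{s:construct}

In this section we prove Theorem \ref{thm:real}, hence Theorem \ref{thm:van}, and then Corollary \ref{cor:BB}. We fix $F$, $B$ and $w$ as in Theorem \ref{thm:real}, and put $g=\dim B$. Note that $F$ is infinite.

\subsection{An auxiliary surface}

\begin{lem}\label{lem:smooth}
There are smooth projective connected curves $Y_1,\dots,Y_r$ over $F$, not necessarily geometrically connected, morphisms $\varphi_i:Y_i\to B$ and numbers $a_i\in\BQ$ such that
$$w=2\sum_{i=1}^ra_i\,\theta(\varphi_{i,*}[Y_i]).$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:theta}, we have $w=2\theta(z)$ for a 1-cycle $z$. If $F$ is perfect, take the normalizations of the components of $z$.

If $F$ is imperfect of characteristic $p$, we can still write $z=\sum a_i\varphi_{i,*}[Y_i]$, with $Y_i$ smooth, over a finite purely inseparable extension $F'/F$. Let $q$ be a power of $p$ with $F'^q\subset F$. The Frobenius twists $\varphi_i^{(q)}:Y_i^{(q)}\to B^{(q)}$ are defined over $F$. Let $\psi_i$ be the composite of $\varphi_i^{(q)}$ with the Verschiebung $B^{(q)}\to B$. The relative Frobenius $Y_i\to Y_i^{(q)}$ has degree $q$, and its composite with $\psi_i$ is $[q]\circ\varphi_i$. So $[q]_*z=\sum qa_i\psi_{i,*}[Y_i^{(q)}]$ over $F'$, and hence over $F$. Now use $\theta([q]_*z)=q^3\theta(z)$.
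\end{proof}

\begin{prop}\label{prop:surface}
There are a surface $S/F$, a morphism $f:S\to B$ and a $\BQ$-divisor $D$ on $S$ such that
\begin{enumerate}
\item $K_S$ is very ample, and $f^*:H^1(B)\to H^1(S)$ is an isomorphism;
\item $\theta(f_*D)=w$ and $\theta(f_*K_S)=0$;
\item $\sigma f_*(D^2)=\sigma f_*(D\cdot K_S)=\sigma f_*(K_S^2)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $Y_i,\varphi_i,a_i$ for $1\le i\le r$ from Lemma \ref{lem:smooth}. Choose a symmetric very ample class $L$ on $B$ and a very ample class $L_i$ on each $Y_i$. In $B(F)_\BQ$, put
$$b'=\sum_{i=1}^ra_i\,\sigma(\varphi_{i,*}\varphi_i^*L),\qquad b''=\sum_{i=1}^ra_i\,\sigma(\varphi_{i,*}L_i).$$
Choose $b_{r+1},b_{r+2}\in B(F)$ with $b'\in\BQ b_{r+1}$ and $b''\in\BQ b_{r+2}$. For $i=r+1,r+2$, let $Y_i=\BP^1$, let $L_i=\cO(1)$, and let $\varphi_i$ be the constant map with value $b_i$. The coefficients $a_{r+1},a_{r+2}$ will be chosen at the end.

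First we construct $S$. For $1\le i\le r+2$, use $L_i$ to define two embeddings $j_i^\pm:Y_i\to\BP^N$. We take $N$ large and place all the images in pairwise disjoint linear subspaces. Then
$$Y_i^\pm=(\pm\varphi_i,\,j_i^\pm)(Y_i)\subset B\times\BP^N$$
are pairwise disjoint smooth curves. Let $h$ be the hyperplane class of $\BP^N$. Over an infinite field, a smooth one-dimensional closed subscheme of a smooth projective variety of dimension at least three lies on a smooth hypersurface section of any sufficiently large degree \cite{KA}. Applying this repeatedly, we find a smooth surface $S\subset B\times\BP^N$ that contains all the $Y_i^\pm$ and is a complete intersection of divisors in large multiples of $L+h$. Let $f:S\to B$ be the projection. By adjunction,
$$K_S=(mL+m'h)|_S\qquad\text{with }m,m'>0.$$
The weak Lefschetz theorem shows that $S$ is geometrically connected and completes the proof of (1).

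The class of $S$ is a multiple of a power of $L+h$. So $f_*K_S$ and $f_*(K_S^2)$ are multiples of $L^{g-1}$ and $L^g$, and both are fixed by $[-1]_*$. As $\theta$ and $\sigma$ change sign under $[-1]_*$, we get $\theta(f_*K_S)=0$ and $\sigma f_*(K_S^2)=0$.

Next we construct $D$. Put
$$D=\sum_{i=1}^{r+2}a_i\,(Y_i^+-Y_i^-).$$
The last two terms are contracted by $f$. Hence $\theta(f_*D)=w$, by Lemmas \ref{lem:theta} (1) and \ref{lem:smooth}. This proves (2).

Since $L$ is symmetric, $K_S$ restricts to $m\varphi_i^*L+m'L_i$ on both $Y_i^+\simeq Y_i$ and $Y_i^-\simeq Y_i$. Put $c_i=\sigma\varphi_{i,*}(m\varphi_i^*L+m'L_i)$. Using adjunction on $S$ for the second formula, we have
$$\sigma f_*(Y_i^\pm\cdot K_S)=\pm c_i,\qquad \sigma f_*(Y_i^\pm\cdot Y_i^\pm)=\pm\bigl(\sigma(\varphi_{i,*}K_{Y_i})-c_i\bigr).$$
The curves are disjoint, so $D^2=\sum a_i^2(Y_i^+\cdot Y_i^++Y_i^-\cdot Y_i^-)$. Thus $\sigma f_*(D^2)=0$, whatever the coefficients are. Finally,
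$$\sigma f_*(D\cdot K_S)=2\sum_{i=1}^{r+2}a_ic_i=2\bigl(mb'+m'b''+m'a_{r+1}b_{r+1}+m'a_{r+2}b_{r+2}\bigr).$$
We choose $a_{r+1},a_{r+2}\in\BQ$ so that this is zero. This proves (3).
\end{proof}

\subsection{Hyperplane sections}
The next lemma is proved in \cite[Propositions 1 and 2]{Qiu} for complete intersection surfaces in $B$. The same argument applies to $S$.

\begin{lem}\label{lem:pencil}
Let $S$ and $f$ be as in Proposition \ref{prop:surface}, and let $R$ be a very ample divisor on $S$. There is a smooth curve $X\in|2R|$ over $F$ such that $J_X\to B$ is surjective and $J_X\sim B\times P$, where $P=0$ or $\End(P_{\ol F})=\BZ$.
\end{lem}
\begin{proof}
The data descend to an infinite finitely generated subfield of $F$. Endomorphism rings do not change under extension of algebraically closed fields. So we may assume that $F$ is infinite and finitely generated, and hence Hilbertian.

By \cite[Th\'eor\`eme 2.5.2]{Kat}, the system $|2R|$ contains a Lefschetz pencil $(X_t)$, which we can take over $F$. Let $T\subset\BP^1_F$ be its smooth locus. By the weak Lefschetz theorem, $H^1(B)=H^1(S)$ injects into $H^1(X_t)$. The quotients form a lisse sheaf $\mathcal V$ on $T$. For $t\in T(F)$, the map $J_{X_t}\to B$ is surjective, and $J_{X_t}\sim B\times P_t$ with $H^1(P_t)\simeq\mathcal V_t$ as Galois modules. By \cite[4.3.9 and 4.4.1]{Del}, $\mathcal V$ is isomorphic to the sheaf of vanishing cohomology, and its geometric monodromy group is open in the symplectic group.

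The arithmetic monodromy group $G$ of $\mathcal V$ is a compact $\ell$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Ser}. Hilbert irreducibility, applied to the finite Frattini quotient, gives $t\in T(F)$ such that the Galois image on $\mathcal V_t$ is all of $G$. An endomorphism of $P_{t,\ol F}$ is defined over a finite extension of $F$. It therefore commutes with an open subgroup of $\Sp(\mathcal V_t)$, and acts on $\mathcal V_t$ as a scalar. Since $\End(P_{t,\ol F})\otimes\BQ_\ell$ acts faithfully on $\mathcal V_t$, we can take $X=X_t$.
\end{proof}

\begin{lem}\label{lem:gon}
Let $X$ be a curve over $\ol F$.

(1) If $K_X$ is a sum of $n$ very ample classes, then $X$ has gonality greater than $n$.

(2) Assume that $J_X\sim B_{\ol F}\times P$, where $P=0$ or $\End(P)=\BZ$, and that $X$ has gonality greater than $2g+2$. Then $\dim P\ge g+2$ and $\Aut(X)$ is trivial.
\end{lem}
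\begin{proof}
(1) Let $E=x_1+\dots+x_m$ be an effective divisor with $m\le n$, and let $1\le i\le m$. For $j<i$, take a section of the $j$-th very ample class with a simple zero at $x_j$ and no other zero on the support of $E$. For $i\le j\le n$, take a section with no zero on the support of $E$. The product is a differential that vanishes on $x_1+\dots+x_{i-1}$ but not on $x_1+\dots+x_i$. So $E$ imposes $m$ independent conditions on $|K_X|$, and $h^0(E)=1$ by Riemann--Roch.

(2) The gonality of a curve is at most its genus plus one. Hence $g+\dim P\ge2g+2$. In particular $P$ is simple and is not a factor of $B_{\ol F}$, so $\Aut(X)$ acts on the factor $P$ through $\{\pm1\}$. Suppose that $\tau\in\Aut(X)$ has prime order, and let $g'$ be the genus of $X/\langle\tau\rangle$. If $\tau$ acts on $P$ by $-1$, then it has order two and $g'\le g$. The gonality of $X$ is then at most $2g+2$, a contradiction. If $\tau$ acts trivially on $P$, then $g'\ge\dim P$. The Riemann--Hurwitz formula gives $g+\dim P-1\ge2(\dim P-1)$, which contradicts $\dim P\geq g+2$.
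\end{proof}

\subsection{Proofs of Theorem \ref{thm:real} and Corollary \ref{cor:BB}}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Take $S,f,D$ from Proposition \ref{prop:surface}. Fix an integer $k>0$ such that $\frac12k^3D$ has integer coefficients. For large $n$, the divisor
$$R=\tfrac12k^3D+nK_S$$
is very ample, and $2R+K_S$ is a sum of at least $\max(\gamma,2g+2)$ very ample classes. Choose $X\in|2R|$ by Lemma \ref{lem:pencil}. Since $K_X=(2R+K_S)|_X$, Lemma \ref{lem:gon} gives (1) and (2). In particular $\Hom(P,B)=0$.

The image of $K_X$ in $\Ch_0(S)$ is $2R\cdot(2R+K_S)$, which is a linear combination of $D^2$, $D\cdot K_S$ and $K_S^2$. By Proposition \ref{prop:surface} (3), the class \eqref{eq:e} satisfies $\sigma(f_*e)=0$. So Proposition \ref{prop:compare} applies to $f|_X$, and $u=k^{-1}\pi_1\circ f|_X$ is an isomorphism $h^B(X)\to h_1(B)$. By Proposition \ref{prop:surface} (2),
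$$u^{\otimes3}_*[\Delta]_{h^B(X)}=k^{-3}\theta(f_*[X])=k^{-3}\theta\bigl(k^3f_*D+2nf_*K_S\bigr)=w.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BB}]
By (P2), $h^{A_i}(X)$ is a direct sum of copies of $h_1(A_i)$. So (1) implies (2).

Conversely, assume (2), and let $v$ be an element of the group in (1). Put $B=A_1\times A_2\times A_3$. Let $j_i:h_1(A_i)\to h_1(B)$ and $q_i:h_1(B)\to h_1(A_i)$ be the inclusions and the projections, and put
$$w=\sum_{\tau\in S_3}\tau_*(j_1\otimes j_2\otimes j_3)_*v.$$
As $q_i\circ j_l=0$ for $i\ne l$, we have $(q_1\otimes q_2\otimes q_3)_*w=v$. Let $X$ and $u$ be given by Theorem \ref{thm:real}. By (P2), the morphism $u_i=q_i\circ u$ satisfies $u_i=u_i\circ\delta_{A_i}$. Therefore
$$v=(u_1\otimes u_2\otimes u_3)_*[\Delta]_{h^{A_1}(X)\otimes h^{A_2}(X)\otimes h^{A_3}(X)}=0.\qedhere$$
\end{proof}

\section{Projecting only two factors}

In this section we prove Theorem \ref{thm:non}. The ground field is $\BC$, and $\BP(V)$ is the space of lines in $V$. Curves in projective spaces are allowed to be singular.

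\subsection{Three lemmas}

\begin{lem}\label{lem:hodge}
Let $A$ be an abelian variety of dimension $g$ with Hodge group $\Sp_{2g}$, and put $H=H^1(A,\BQ)$. Let $H',H''$ be polarizable rational Hodge structures of type $\{(1,0),(0,1)\}$. Then every morphism $H\otimes H\to H'\otimes H''$ agrees on $H^{1,0}\otimes H^{1,0}$ with a sum of maps of the forms
$$x\otimes y\mapsto\beta(x)\otimes\alpha(y),\qquad x\otimes y\mapsto\beta(y)\otimes\alpha(x),$$
where $\beta:H\to H'$ and $\alpha:H\to H''$ are morphisms of Hodge structures.
\end{lem}
\begin{proof}
The Lie algebra $\fg$ of the Hodge group of $H\oplus H'\oplus H''$ is reductive and surjects onto $\fs=\mathfrak{sp}(H)$. So $\fg=\fs\times\fg'$, where $\fg'$ kills $H$. Let $\mu=\mu_1+\mu'\in\fs_\BC\times\fg'_\BC$ be the element that acts by $p-q$ in type $(p,q)$.

Write $H'=\bigoplus_\lambda H_\lambda\otimes M_\lambda$, where $H_\lambda$ is the irreducible $\fs$-module of highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_g\geq0)$ and $M_\lambda\neq0$ is a $\fg'$-module. The numbers $\pm\sum\lambda_i$ are eigenvalues of $\mu_1$ on $H_\lambda$, while $\mu$ has only the eigenvalues $\pm1$ on $H'$. So $H_\lambda$ is trivial or equal to $H$, and in the second case the semisimple element $\mu'$ is zero on $M_\lambda$. Thus $H'$ is the sum of a trivial $\fs$-module and of copies of $H$ embedded by morphisms of Hodge structures. The same holds for $H''$.

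A morphism $H\otimes H\to H'\otimes H''$ is $\fs$-equivariant. There is no nonzero equivariant map $H\otimes H\to H$, and the equivariant maps $H\otimes H\to\BQ$ are the multiples of the symplectic form. The equivariant endomorphisms of $H\otimes H$ are spanned by the identity, the exchange of factors, and a map that factors through the symplectic form. That form is zero on $H^{1,0}\otimes H^{1,0}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\fa$ be a vector space of dimension $g\ge3$, and let $G_0\subset\BP(\fa\otimes\BC^d)$ be an irreducible nondegenerate curve. For a general subspace $\fa'\subset\fa$ of codimension two, the space $\Lambda=\BP(\fa'\otimes\BC^d)$ is disjoint from $G_0$. If $d\ge2$, the image of $G_0$ under the projection from $\Lambda$ has degree at least $2d$.
\end{lem}
\begin{proof}
For a given tensor of rank $\rho$, the set of $\fa'$ such that $\Lambda$ contains it is empty or has codimension $2\rho$ in the Grassmannian. This gives the first assertion.

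Let $d\ge2$. Choose a smooth point $p\in G_0$, and let $Q$ be the cone over $G_0$ with vertex $p$. It is an irreducible surface, and it contains the tangent line at $p$. We claim that not all points of $Q$ have rank one. Otherwise $p=[a\otimes c]$, and each line of the cone lies in $\BP(\fa\otimes c)$ or in $\BP(a\otimes\BC^d)$. This is impossible because $G_0$ is irreducible and nondegenerate.

So the points of rank one in $Q$ form a set of dimension less than $2$, and the other points form a set of dimension less than $4$. Hence a general $\Lambda$ misses $Q$. The projection of $G_0$ from $\Lambda$ is then a finite morphism whose fiber through $p$ is a single reduced point, so it is birational onto its image. The image has degree $\deg G_0\ge gd-1\ge2d$.
\end{proof}

The last lemma is a case of Green's $K_{p,1}$ theorem \cite{Gre}. We include a proof, since our curve need not be smooth or linearly normal.

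\begin{lem}\label{lem:koszul}
Let $V$ have dimension $n\ge2$, and let $G\subset\BP(V)$ be an irreducible nondegenerate curve. Assume that $n=2$ or $\deg G\ge n$. Let $\Phi:V\to\wedge^2V$ be a linear map with $\Phi(y)\wedge y=0$ for all $[y]\in G$. Then there is $b\in V$ such that $\Phi(y)=b\wedge y$ for all $y\in V$.
\end{lem}
\begin{proof}
If $n=2$, every linear map $V\to\wedge^2V$ has this form. Let $n\ge3$. For $\eta\in V^*$, let $\iota_\eta$ denote contraction with $\eta$. Then $\iota_\eta\circ\Phi$ restricts to an endomorphism of $\ker\eta$, and
$$\iota_\eta(\Phi(y)\wedge y)=\iota_\eta\Phi(y)\wedge y\qquad\text{for }y\in\ker\eta.$$
So the points of $G\cap\BP(\ker\eta)$ are eigenlines of this endomorphism. For general $\eta$ there are at least $n$ such points, and any $n-1$ of them are linearly independent, by the general position theorem \cite[Chapter III, \S1]{ACGH}. Hence the endomorphism is a scalar.

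By continuity, $\iota_\eta(\Phi(y)\wedge y)=0$ for all pairs $(y,\eta)$ with $\eta(y)=0$. This means that $\Phi(y)\wedge y\in\wedge^3(\BC y)=0$ for every $y\in V$. The lemma now follows from the exactness of the Koszul complex
$$V\longrightarrow\wedge^2V\otimes V^*\longrightarrow\wedge^3V\otimes\Sym^2V^*.\qedhere$$
\end{proof}

\subsection{Forms on a first order deformation}\label{ss:forms}
We recall the infinitesimal form of Mumford's action of families of zero-cycles on differential forms \cite{Mum}. Let $T$ be a smooth quasi-projective curve, let $t\in T$, and let $\ep$ be a nonzero cotangent vector at $t$. For a smooth family $\mathcal Y\to T$ with fiber $Y$ over $t$, put $\wt\Omega^i_Y=\Omega^i_{\mathcal Y}|_Y$. We have exact sequences
\begin{equation}\label{eq:forms}
0\to\ep\wedge\Omega^{i-1}_Y\to\wt\Omega^i_Y\to\Omega^i_Y\to0,
\end{equation}
functorial for morphisms over $T$. For $i=1$, the connecting map
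$$\kappa_Y:H^0(\Omega^1_Y)\to H^1(\cO_Y)$$
is the cup product with the Kodaira--Spencer class.

Let $\mathcal Y'\to T$ be smooth and projective of relative dimension $m$, with fiber $Y'$. A class $Z\in\Ch^m(\mathcal Y\times_T\mathcal Y')$ defines a map
$$Z^*:H^0(\wt\Omega^2_{Y'})\to H^0(\wt\Omega^2_Y)$$
as follows. The class of $Z$ in Hodge cohomology restricts to an element of $H^m(\wt\Omega^m_{Y\times Y'})$. We multiply it by the given form, apply the natural quotient map $\wt\Omega^{m+2}_{Y\times Y'}\to\wt\Omega^2_Y\boxtimes\Omega^m_{Y'}$, and integrate over $Y'$. The functoriality of the cycle class and the projection formula give three properties.
\begin{itemize}
\item[(a)] The construction commutes with pullback in $\mathcal Y$, in particular with restriction to open subsets.
\item[(b)] The graph of a morphism $\mathcal Y\to\mathcal Y'$ acts by pullback of forms.
\item[(c)] Modulo $\ep$, the map $Z^*$ is the usual action of the fiber $Z_t$ on holomorphic 2-forms.
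\end{itemize}

\subsection{Proof of Theorem \ref{thm:non}}
Since $2g\le\td(A)\le g(g+1)/2$, we have $g\ge3$. Let $d\ge1$ be the multiplicity of $A$ in $J_X$, and put $B=A^d$ and $\fa=\Lie A$. Choose $f:X\to B$ such that $J_X\to B$ is surjective. After a translation we have $\sigma(f_*e)=0$. By Proposition \ref{prop:compare}, the correspondence $u=\pi_1\circ f$ satisfies $u=u\circ\delta_A$. So
$$Z=(\delta_e\otimes u\otimes u)_*[\Delta]\in\Ch_1(X\times B^2)$$
is the image under a correspondence of the class in the theorem.

As a correspondence from $X$ to $B^2$, we have $Z=(\pi_1\otimes\pi_1)\circ(f,f)\circ\delta_e$. By \eqref{eq:DM} and the Vandermonde determinant, $\pi_1$ is a finite sum $\sum_kr_k[k]$ with $r_k\in\BQ$ and $\sum_kr_kk=1$. Hence
\begin{equation}\label{eq:Z}
Z=\sum_{k,l}r_kr_l\,[\Gamma_{(kf,lf)}]-[X]\times\zeta-e\times\zeta'
\end{equation}
for a 0-cycle $\zeta$ and a 1-cycle $\zeta'$ on $B^2$.

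Suppose that the theorem fails. Then there are a curve $C$, points $c_0,c_1\in C$ and a class $\Gamma\in\Ch_2(C\times X\times B^2)$ with
\begin{equation}\label{eq:alg}
Z=\Gamma_{c_1}-\Gamma_{c_0},
\end{equation}
where either $\Gamma=0$ or the Hodge group of $A$ is $\Sp_{2g}$. We derive a contradiction in three steps.

\medskip
\emph{Step 1. Choice of a deformation.}
For $\omega_1,\omega_2\in H^0(\Omega^1_B)$, the form $\Gamma^*(\omega_1\boxtimes\omega_2)$ on $C\times X$ is a linear combination of the forms
\begin{equation}\label{eq:terms}
\beta^*\omega_1\wedge\alpha^*\omega_2,\qquad\beta^*\omega_2\wedge\alpha^*\omega_1,
\end{equation}
where $(\beta:C\to B,\ \alpha:X\to B)$ runs over a fixed finite set of pairs of morphisms. If $\Gamma=0$ we take the empty set. Otherwise we apply Lemma \ref{lem:hodge} to each summand $H\otimes H$ of $H^1(B,\BQ)^{\otimes2}$, with $H'=H^1(C,\BQ)$ and $H''=H^1(X,\BQ)$.

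Fix a polarization and a level structure on $A$. All the data so far, including the equality of the right hand sides of \eqref{eq:Z} and \eqref{eq:alg}, are defined over a finitely generated field $F_0\subset\BC$. Spread them out over a smooth $\BQ$-variety $T_0$ with function field $F_0$. The inclusion $F_0\subset\BC$ is a point $t\in T_0(\BC)$ lying over the generic point. The image of $T_0$ in the moduli space of abelian varieties has dimension at least $\td(A)$. By generic smoothness, the Kodaira--Spencer map of $A$, from the tangent space of $T_{0,\BC}$ at $t$ to $\Sym^2\fa$, has rank at least $2g$.

The map $f^*$ is injective on $H^0(\Omega_B^1)$. So the closure $G_0\subset\BP(\fa\otimes\BC^d)$ of the image of the Gauss map of $f$ is an irreducible nondegenerate curve. Choose $\fa'$ as in Lemma \ref{lem:proj}, and put
$$V=(\fa/\fa')\otimes\BC^d,\qquad U=V^*\subset H^0(\Omega^1_B).$$
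Let $G\subset\BP(V)$ be the projection of $G_0$. Since $\Lambda$ misses $G_0$, the spaces $f^*U$ and $f^*H^0(\Omega^1_B)$ generate the same subsheaf $\mathcal N\subset\Omega^1_X$.

The subspace $\Sym^2\fa'\subset\Sym^2\fa$ has codimension $2g-1$. Hence some tangent vector at $t$ has a nonzero Kodaira--Spencer class lying in $\Sym^2\fa'$. Restrict all the families to a smooth curve $T\subset T_{0,\BC}$ through $t$ with this tangent direction. In the notation of \S\ref{ss:forms}, we then have
\begin{equation}\label{eq:kappa}
\kappa_B\ne0,\qquad\kappa_B(U)=0.
\end{equation}

\medskip
\emph{Step 2. The adjoint forms lie in $f^*U$.}
By \eqref{eq:kappa}, each $\omega\in U$ has a unique lift $\wt\omega\in H^0(\wt\Omega^1_B)$ whose pullback by the zero section vanishes. By uniqueness, $\wt\omega$ is linear in $\omega$, and $[k]^*\wt\omega=k\wt\omega$. We claim that
\begin{equation}\label{eq:adjoint}
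f^*\wt\omega_1\wedge f^*\wt\omega_2\in\ep\wedge f^*U\qquad\text{for all }\omega_1,\omega_2\in U.
\end{equation}

Let \eqref{eq:Z} act on $\wt\omega_1\boxtimes\wt\omega_2$. By (b), the sum of graphs gives $f^*\wt\omega_1\wedge f^*\wt\omega_2$. The term $[X]\times\zeta$ gives zero by (a), because $\Omega^2_T=0$. The term $e\times\zeta'$ also gives zero by (a), because it vanishes over a dense open subset of $X$. Let $i_j:X\to C\times X$ be the inclusion at $c_j$. From \eqref{eq:alg} and (a), we obtain
$$f^*\wt\omega_1\wedge f^*\wt\omega_2=(i_1^*-i_0^*)\,\Gamma^*(\wt\omega_1\boxtimes\wt\omega_2).$$
If $\Gamma=0$, this proves \eqref{eq:adjoint}.

Assume now that the Hodge group is $\Sp_{2g}$. By (c), \eqref{eq:forms} and \eqref{eq:terms}, the form $\Gamma^*(\wt\omega_1\boxtimes\wt\omega_2)$ is a linear combination of the forms $\beta^*\wt\omega_1\wedge\alpha^*\wt\omega_2$ and $\beta^*\wt\omega_2\wedge\alpha^*\wt\omega_1$, plus an element of
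$$\ep\wedge\bigl(H^0(\Omega^1_C)\oplus H^0(\Omega^1_X)\bigr).$$
This last space is killed by $i_1^*-i_0^*$. For $\omega\in U$, the form $i_j^*\beta^*\wt\omega$ is pulled back from $T$, so it is a constant multiple of $\ep$. Thus $f^*\wt\omega_1\wedge f^*\wt\omega_2$ lies in the sum of the spaces $\ep\wedge\alpha^*U$. Since $B$ is the whole $A$-isotypic factor of $J_X$, each $\alpha^*$ equals $f^*\circ a^*$ on 1-forms, for some $a\in\End(B)_\BQ$. Here $\End(A)=\BZ$, so $\End(B)_\BQ=\mathrm M_d(\BQ)$, and this algebra preserves $U$. Hence $\alpha^*U\subset f^*U$, which proves \eqref{eq:adjoint}.

\medskip
\emph{Step 3. The contradiction.}
On a small open subset of $X$, choose a coordinate $x$ and a lift of $dx$ to $\wt\Omega^1_X$. Write
$$f^*\wt\omega=\omega(\nu)\,\ep+\omega(y)\,dx\qquad(\omega\in U),$$
where $\nu$ and $y$ are functions with values in $V$. The points $[y]$ form a Zariski dense subset of $G$. The relation \eqref{eq:adjoint} defines a linear map $\wedge^2U\to U$, and its transpose $\Phi:V\to\wedge^2V$ satisfies $\nu\wedge y=\Phi(y)$. Hence $\Phi(y)\wedge y=0$ on $G$. By Lemma \ref{lem:proj}, either $\dim V=2$ or $\deg G\geq\dim V$. So Lemma \ref{lem:koszul} gives $b\in V$ with $(\nu-b)\wedge y=0$.

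It follows that the global sections $f^*\wt\omega-\omega(b)\ep$, for $\omega\in U$, generate a subsheaf of rank one in the vector bundle $\wt\Omega^1_X$. This subsheaf surjects onto $\mathcal N$, and it is torsion-free, so it maps isomorphically onto $\mathcal N$. Thus every section of $\mathcal N$ lifts to $\wt\Omega^1_X$. In particular,
$$f^*\kappa_B(\omega)=\kappa_X(f^*\omega)=0\qquad\text{for all }\omega\in H^0(\Omega^1_B).$$
But $f^*:H^1(\cO_B)\to H^1(\cO_X)$ is injective, because $J_X\to B$ is surjective. So $\kappa_B=0$, contrary to \eqref{eq:kappa}. This proves Theorem \ref{thm:non}.\qed

\end{document}
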